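\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newenvironment{cases*}{\begin{enumerate}[label=\alph*.,topsep=2pt,itemsep=0pt]}{\end{enumerate}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tD}{\widetilde D}
\newcommand{\tl}{\widetilde\ell}

\title{Real rational curves of minimal degree\\ and a characterization of the sphere}
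\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the sphere is the only nonsingular real projective variety of dimension $n\geq3$ that is covered by a complete family of minimal degree real rational curves with more than $3n-5$ parameters. Completeness is not needed for threefolds, nor if the real locus has a spin component. As a consequence, we obtain a real counterpart to the characterization of projective space by Cho, Miyaoka and Shepherd-Barron.
\end{abstract}

\tableofcontents

\section{Introduction}

The sphere $\S^n\subset\P^{n+1}$, with equation $x_0^2=x_1^2+\ldots+x_{n+1}^2$, is covered by complex lines, but none of them is real. Its real rational curves of lowest degree are the circles. They form a family of dimension $3n-3$, and one of them passes through any three real points. This cannot happen over $\C$, where a family of minimal degree has dimension at most $2n-2$. We investigate whether this abundance of minimal curves singles out the sphere.

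Let $X\subset\P^N$ be a nonsingular irreducible real variety of dimension $n$. A \emph{real rational curve} is the image of a nonconstant real morphism $\P^1\to X$, where $\P^1$ has its standard real structure. A \emph{covering family} is an irreducible component of the space of complex rational curves on $X$ whose members sweep out a dense subset. It is \emph{real} if the real rational curves are Zariski dense in it. We call a real covering family
\begin{itemize}[topsep=2pt,itemsep=0pt]
\item \emph{minimal} if no real covering family has smaller degree,
\item \emph{complete} if every effective 1-cycle that is numerically equivalent to a member has only rational components,
\item \emph{simple} if it is minimal and complete.
\end{itemize}
On a rational surface, completeness means that the family is a complete linear series. These notions thus extend those of Lubbes, who classified the simple families of real surfaces \cite{Lub1,Lub2}. His classification uses adjoint chains and the lattices of weak del Pezzo surfaces, and its extremal case reads as follows \cite[Corollary~3]{Lub2}.

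\begin{known}[Lubbes]
The normalization of a real surface with a simple family of dimension at least $3$ is isomorphic to $\S^2$.
\end{known}

This article is concerned with the analogous question in arbitrary dimension.

\begin{problem}
Determine the real varieties of dimension $n$ whose minimal families have the largest possible dimension.
\end{problem}

\begin{theorem}\label{main}
Let $F$ be a minimal family on a nonsingular real variety $X\subset\P^N$ of dimension $n\geq3$. Suppose that at least one of the following holds:
\begin{cases*}
\item $F$ is simple.
\item Some connected component of $X(\R)$ is a spin manifold.
\item $n=3$.
\end{cases*}
Then either $\dim F\leq 3n-5$, or $X$ is isomorphic over $\R$ to $\S^n$ and $F$ is the family of circles.
\end{theorem}

The circles on $\S^n$ satisfy both (a) and (b). The bound $3n-5$ is attained by the circles on the product of $\S^{n-1}$ with a real elliptic curve. We make no assumption on the Picard number or the canonical class $K$ of $X$.

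Cho, Miyaoka and Shepherd-Barron proved that a uniruled complex projective manifold other than $\P^n$ is covered by rational curves with $-K\cdot C\leq n$ \cite{CMSB}. Over $\R$ the exception is the sphere, where every real rational curve has $-K\cdot C\geq 2n$.

\begin{corollary}\label{num}
Let $X$ be a nonsingular uniruled real projective variety of dimension $n\geq 3$ with a real point. Suppose that $n=3$ or that $X(\R)$ has a spin component. If $X\not\cong\S^n$, then $X$ has a real covering family with $-K\cdot C\leq 2n-2$.
\end{corollary}

The simple families of surfaces have dimension $1$, $2$ or $3$. In the next dimension a gap appears.

\begin{corollary}\label{three}
The dimensions of minimal families on nonsingular real threefolds are exactly $2$, $3$, $4$ and $6$. The value $6$ occurs only for $\S^3$.
\end{corollary}

It is a short step from the hypothesis $\dim F>3n-5$ to a family of complex minimal curves whose tangent directions at a general point form a hypersurface. The difficulty is that such families occur on many varieties other than quadrics. Hwang described them birationally when the hypersurface is smooth and $n\geq4$ \cite{Hw}. Casagrande and Druel studied them on Fano manifolds of higher Picard number, and found locally unsplit families for which the hypersurface is singular \cite{CD}. Miyaoka stated that a Fano manifold of Picard number one with such a family is a quadric \cite{Miy}. Dedieu and H\"oring pointed out a gap in his proof, and obtained a characterization under a hypothesis on all rational curves \cite{DH}. We do not use Miyaoka's statement.

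In case (a) we use curves of genus one to show that stereographic projection can be carried out on $X$ (\S\ref{simple}). In cases (b) and (c) we use that the halves of the real minimal curves through a point form a compact family of holomorphic discs. The degree of its evaluation map forces the Picard number to be one (\S\ref{discs}). Floer theory and a count of conics then identify $X$ (\S\ref{conics}).

We expect Theorem~\ref{main} to hold without (a), (b) or (c), but we have not proved this. In contrast to \cite{Lub2}, we do not treat singular varieties.

\section{Preliminaries}

From now on $X\subset\P^N$ is a nonsingular uniruled real variety of dimension $n\geq3$ with a real point. Hence every component of $X(\R)$ is Zariski dense. Curves and maps are complex unless we call them real. We write $H$ for the class of hyperplane sections and $\equiv$ for numerical equivalence. The \emph{degree} of a curve $C$ is $H\cdot C$. We refer to \cite{Kol} for deformations of rational curves.

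Let $d$ be the least degree of a covering family, and $\delta$ the least degree of a real covering family. We fix a dense real open subset $X^\circ\subset X$ such that every rational curve of degree at most $2d$ that meets $X^\circ$ is free. We shrink $X^\circ$ whenever we use a further property of general points. A free curve $C$ lies in a unique covering family, of dimension $-K\cdot C+n-3$, and this family is real if $C$ is real. In particular, every rational curve that meets $X^\circ$ has degree at least $d$.

Consider a covering family of degree $d$ with $-K\cdot\ell=k$, and let $x\in X^\circ$. Its pointed members $f\colon(\P^1,0)\to(X,x)$ cannot break, so they form a smooth projective scheme of dimension $k-2$.

\begin{known}[{\cite{CMSB}}]\label{cmsb}
If $k\geq n+1$, then $X\cong\P^n$ over $\C$.
\end{known}

\begin{known}[{\cite[Theorems 3.3 and 3.4]{Keb}, \cite[Theorem 1]{HM2}}]\label{khm}
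Each pointed member is an immersion at $0$. The map $\tau$ that sends $f$ to its tangent direction in $\P(T_xX)$ is a finite morphism, and is birational onto its image. The singular members through $x$ form a family of dimension at most one.
\end{known}

Let $U$ be the universal $\P^1$-bundle over the pointed members, $s\subset U$ the marked section and $\ev\colon U\to X$ the evaluation. We write $\xi$ for the ample class $\tau^*\O(1)$ and for its pullback to $U$. Then $s|_s=-\xi$. Since $\ev$ contracts $s$, we have
\begin{equation}\label{pull}
\ev^*B\equiv(B\cdot\ell)(s+\xi)\quad\text{for every divisor $B$ on $X$.}
\end{equation}
Thus $\ev$ is finite outside $s$, and each curve in $\ev(U)$ is numerically proportional to $\ell$.

The following lemma combines standard gluing and bend-and-break arguments.

\begin{lemma}\label{break}\leavevmode
\begin{cases*}
\item We have $\delta\leq2d$. Hence every real rational curve that meets $X^\circ$ has degree at least $\delta$.
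\item If a covering family has degree at most $2d$ and $-K\cdot C\geq n+2$, then $C\equiv\ell_1+\ell_2$ for rational curves $\ell_1,\ell_2$ of degree $d$ that meet $X^\circ$.
\end{cases*}
\end{lemma}

\begin{proof}
a) Glue a pointed curve of degree $d$ through $x\in X^\circ(\R)$ to its conjugate. Both components are free, so this real stable map is unobstructed. The real smoothing $u\bar u=t$ of its node, with $t>0$ small, is a real morphism $\P^1\to X$ of degree $2d$ whose image meets $X^\circ$.

b) The members with two marked points form a family of dimension at least $2n+1$. Hence there is a moving one-parameter family of members through two fixed points $x\neq y$ of $X^\circ$. Complete it to a family of stable maps over a smooth curve. The two marked sections are disjoint and contracted, so by the Hodge index theorem they have negative self-intersection. Their difference therefore has nonzero square, and so in some fiber they meet different components.

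If neither component is contracted, this fiber has two noncontracted components that meet $X^\circ$. If one is contracted, the same follows from stability. Each of the two has degree at least $d$, so together they account for the whole cycle.
\end{proof}

\section{Complex lines}

In this section we pass from a large minimal family to a family of complex curves that behave like the lines on a sphere.

\begin{lemma}\label{same}
Let $\ell$ and $\ell'$ belong to covering families of degree $d$. If $-K\cdot\ell=n$ and $-K\cdot\ell'\geq3$, then $\ell\equiv\ell'$.
\end{lemma}

\begin{proof}
The members through $x\in X^\circ$ sweep out loci of dimension $n-1$ and at least $2$. Both loci contain $x$, so they share a curve. By \eqref{pull} the classes of $\ell$ and $\ell'$ are proportional, and they have the same degree.
\end{proof}

\begin{proposition}\label{start}
Suppose that $F$ is a minimal family with $\dim F\geq3n-4$. Then
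\begin{equation}\tag{$*$}\label{star}
\text{$\delta=2d$, and some covering family of degree $d$ has $-K\cdot\ell=n$.}
\end{equation}
If $n\geq4$, then the members of $F$ have class $2\ell$.
\end{proposition}

\begin{proof}
A member $C$ satisfies $-K\cdot C\geq2n-1\geq n+2$. By Lemma~\ref{break} we have $\delta=2d$ and $C\equiv\ell_1+\ell_2$. A real form of $\P^n$ with a real point is the standard one and has $\delta=d$. So $-K\cdot\ell_i\leq n$ by Theorem~\ref{cmsb}. One of these two numbers is therefore $n$, and the other is at least $n-1$. The last assertion follows from Lemma~\ref{same}.
\end{proof}

\emph{We assume \eqref{star} until the proof of Theorem~\ref{main}.}

\begin{definition}
A \emph{line} is a rational curve $\ell$ of degree $d$ with $-K\cdot\ell=n$ that meets $X^\circ$. For $x\in X^\circ$ we denote by $\CK_x$ the space of all pointed lines through $x$. The symbols $U$, $s$, $\xi$ and $\tau$ now refer to $\CK_x$.
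\end{definition}

All lines have the same class, and $\tau(\CK_x)$ is a hypersurface in $\P(T_xX)$. If $x$ is real, then conjugation acts freely on $\CK_x$, because $\delta>d$.

The kernel of $d\tau$ at $f$ is $H^0(f^*T_X(-2))/H^0(T_{\P^1}(-2))$. Therefore, at a point where $\tau$ is an immersion,
\begin{equation}\label{std}
f^*T_X\cong\O(2)\oplus\O(1)^{n-2}\oplus\O.
\end{equation}
In this case $\ev$ is an immersion along the fiber of $f$, outside $s$. Moreover, $H^0(f^*\Omega_X)$ is spanned by one section $\eta$, and $\eta(0)$ defines the tangent hyperplane to $\tau(\CK_x)$ at $f$.

The next lemma adapts arguments from the theory of minimal rational tangents; compare \cite{Ara,HM2}.

\begin{lemma}\label{cone}
No component of $\tau(\CK_x)$ is a cone. In particular, none is a hyperplane.
\end{lemma}

\begin{proof}
Suppose that a component is a cone. Its normalization is a component of $\CK_x$ and is thus smooth. Scaling at a vertex lifts to the normalization, with an attracting fixed point near which the action is otherwise free. Hence an affine chart of the normalization is a vector space with the scalar action, and $\tau$ is linear on it. So the component is a hyperplane.

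Call a covering family of lines \emph{linear} if it has such a component at a general point. By monodromy all its components at that point are then hyperplanes. Over each of them, $\tau$ is an isomorphism and $U$ is the blowup of $\P^{n-1}$ at a point $o$. By \eqref{std}, evaluation descends to a finite immersion $\iota\colon\P^{n-1}\to X$. Its normal bundle is trivial, since $-K\cdot\ell=n$.

Let $\iota_1,\iota_2$ be two such immersions with $\iota_1(o)=\iota_2(o)$. Their fiber product has dimension at least $n-2$ at $(o,o)$, so it contains a curve through this point. The curve maps nonconstantly to the first factor. On it, the map from the ample bundle $T_{\P^{n-1}}$ of the first factor to the trivial normal bundle of $\iota_2$ vanishes. Thus $\iota_1$ and $\iota_2$ have the same tangent hyperplane at $o$.

The linear families therefore define a single real field of hyperplanes on $X^\circ$, and all their members are tangent to it. Each $\iota$ is an integral hypersurface of this field, since it maps the lines of $\P^{n-1}$ to such members. Take $\iota(o)$ real, and take a line $\ell$ through $o$ whose tangent direction in $X$ is real. The conjugate $\bar\ell$ is tangent to the field, so its germ lies in the germ of $\iota$. As $\iota$ is finite and unramified, $\bar\ell$ lifts to a line of $\P^{n-1}$ through $o$, with the same direction as $\ell$. Hence $\bar\ell=\ell$ as pointed lines, a contradiction.
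\end{proof}

\section{Simple families and stereographic projection}\label{simple}

In this section we assume, in addition to \eqref{star}, that effective 1-cycles of class $2\ell$ have only rational components. We show that $X\cong\S^n$.

For $x\in X^\circ$, let $\tX\to X$ be the blowup at $x$ and $E\cong\P^{n-1}$ its exceptional divisor. Tildes denote strict transforms.

\begin{lemma}\label{bigon}\leavevmode
\begin{cases*}
\item The normalization map of a line is injective.
\item Two distinct lines through $x\in X^\circ$ have no further common point.
\end{cases*}
\end{lemma}

\begin{proof}
Every component of the stack of genus one stable maps of class $2\ell$ has dimension at least $-K\cdot2\ell=2n$. Consider such a map with reduced image cycle. Nearby maps are birational on each component, so by our assumption none of them has a component of geometric genus one.

a) Suppose that a line $f$ has $f(p_1)=f(p_2)$ with $p_1\neq p_2$. At a general point $q\in\P^1$, attach a general line $\ell'$ through $f(q)$. By Lemma~\ref{cone}, the section $\eta$ of $\ell'$ does not annihilate $f'(q)$. Every section of $f^*\Omega_X$ annihilates $f'$, and vanishes identically if it vanishes at $q$. Hence the pullback of $\Omega_X$ to the resulting tree has no nonzero section.

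Identify $p_1$ with $p_2$. This node persists in all deformations. So near our tree there is a family of dimension at least $2n$ of two-pointed genus zero maps $g$ with $g(p_1)=g(p_2)$.

If $g$ is irreducible, then $g^*T_X$ is ample by semicontinuity. The two-point evaluation is then a submersion on a space of dimension $3n-1$, so these $g$ form a family of dimension at most $2n-1$. Singular lines depend on at most $n$ parameters by Theorem~\ref{khm}, so the reducible $g$ depend on at most $n+1+(n-2)=2n-1$ parameters. This is a contradiction.

b) By (a) and Theorem~\ref{khm}, evaluation lifts to a morphism $u\colon U\to\tX$ with $u^*E=s$. It is finite by \eqref{pull}. Let $\ell$ be a line through $x$, and let $\Gamma\subset U$ be an irreducible curve that maps onto $\tl$ with degree $k$. Then $s\cdot\Gamma=k$, while $(s+\xi)\cdot\Gamma=k$ by \eqref{pull}. So $\xi\cdot\Gamma=0$, and $\Gamma$ is the fiber of $\ell$. Thus only finitely many other lines through $x$ meet $\ell$ again.

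Consequently, pairs of distinct lines with two common points, one of them in $X^\circ$, depend on at most $n+(n-2)$ parameters. Such a pair defines a genus one stable map with two nodes. On a component of its deformation space, one node must persist. The persistence of the other is a single equation, so the pairs depend on at least $2n-1$ parameters. Hence there are no such pairs.
\end{proof}

We use the following three results about contractions.

\begin{known}\label{contr}\leavevmode
\begin{cases*}
\item A birational Mori contraction of an extremal ray on a projective manifold, with fibers of dimension at most one, is the blowup of a manifold along a submanifold of codimension two \cite[Theorem~1.2]{Wis}.
\item If a prime divisor $E'$ on a projective manifold has ample normal bundle, then a birational morphism to a normal projective variety $V$ is an isomorphism near $E'$ and makes $E'$ ample \cite[Theorem~III.4.2]{Har}.
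\item If moreover $E'\cong\P^{n-1}$ with $n\geq3$ and normal bundle $\O(b)$, then $V$ is the cone $\P(1,\ldots,1,b)$ over $E'$ \cite[Theorem~1]{Bad}.
\end{cases*}
\end{known}

\begin{proposition}\label{stereo}
Under the assumptions of this section, $X\cong\S^n$.
\end{proposition}

\begin{proof}
Let $x\in X^\circ(\R)$. Choose a component of $\CK_x$, let $\tD\subset\tX$ be the divisor that its lines sweep out, and let $a\geq2$ be the degree of its image under $\tau$.

\emph{Step 1: we contract $\tD$.} Let $\ell$ be general in this component. By \eqref{std}, Lemma~\ref{bigon} and the birationality of $\tau$, the map $u$ identifies the universal family with $\tD$ near $\tl$. Since $K_{\tX}\cdot\tl=-1$, adjunction gives $\tD\cdot\tl=-1$. All lines through $x$ have strict transforms of the same class, so they all lie in $\tD$. By Lemma~\ref{bigon}b, $\CK_x$ is irreducible, and so $\tD$ is real. As $\tD|_E$ has degree $a$,
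\[
u^*\tD\equiv-s+(a-1)\xi,\qquad u^*(H+d\tD)\equiv da\,\xi .
\]
On the closed cone generated by the curves not contained in $\tD$, both $H$ and $\tD$ are nonnegative. A nonzero class in this cone on which $H$ vanishes is a positive multiple of a line in $E$, and is positive on $\tD$. Hence $H+d\tD$ is nef, and vanishes exactly on the ray of $\tl$.

The contraction $\tX\to X'$ of this ray contracts only the curves $\tl$. By Theorem~\ref{contr}a it is a smooth blowdown with these curves as fibers. Since $E\cdot\tl=1$, it maps $E$ isomorphically to a divisor $E'$ whose pullback is $N:=E+\tD$. The center is $\tau(\CK_x)\subset E'$, which is thus smooth and has no real points. The normal bundle of $E'$ is $\O(a-1)$. Theorem~\ref{contr} gives a birational morphism
\[
\tX\to X'\to V=\P(1,\ldots,1,a-1).
\]
It is defined by the multiples of $N$, and is therefore real.

\emph{Step 2: $a=2$.} Suppose that $a\geq3$. The vertex of $V$ is its only singular point, so the ruling through a general real point is a real rational curve. Let $m\subset\tX$ be the strict transform of a general ruling. Any $n-1$ general members of $|E'|$ through the vertex meet in $(a-1)^{n-1}$ rulings. Specializing a general complete intersection to these members, and using that $H$ is nef, we obtain
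\[
(a-1)^{n-1}H\cdot m\leq H\cdot N^{n-1}=H\cdot N^{n-2}\cdot\tD=da(a-1)^{n-2}.
\]
Here we used $H|_E=0$ and $u^*N\equiv(a-1)\xi$. So $H\cdot m\leq 3d/2<\delta$, a contradiction.

\emph{Step 3: conclusion.} Now $V=\P^n$, and the center is a smooth quadric without real points in the hyperplane $E'$. The quadrics through the center define the inverse of a stereographic projection of $\S^n$. They induce a real birational morphism $h\colon X\to\S^n$, which is an isomorphism over a neighborhood of the tangent hyperplane section at $h(x)$. So $h$ is an isomorphism outside a finite set, and
\[
H\equiv d\,h^*\O(1)-G,
\]
where $G$ is exceptional. By the negativity lemma, $G$ is effective and its support is the whole exceptional locus.

Suppose that $h$ is not an isomorphism over some point $p$. A real plane through $h(x)$, $p$ and $\bar p$ cuts out a circle, because it is not tangent at $h(x)$ and $\S^n$ has no real lines. The strict transform of this circle passes through $x$ and meets $G$. Its degree is less than $2d=\delta$, a contradiction.
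\end{proof}

\section{Holomorphic discs}\label{discs}

In this section we show that \eqref{star} and a spin structure force $X$ to have Picard number one. Signed counts of real curves and of their halves go back to Welschinger \cite{Wel} and Solomon \cite{Sol}. We evaluate such a count on the locus where the real circle shrinks to a point.

\begin{lemma}\label{real}
A nonconstant real stable map of genus zero that sends a real marked point $p$ to $x\in X^\circ(\R)$ has degree at least $2d$. If $p$ is the only marked point and the class is $2\ell$, then the map is of one of two types:
\begin{cases*}
\item It is a birational parametrization of a real rational curve.
\item It consists of a contracted component through $p$, to which two conjugate pointed lines are attached.
\end{cases*}
\end{lemma}

\begin{proof}
If the component of $p$ is not contracted, then its image is a real rational curve through $x$, of degree at least $\delta=2d$. Otherwise, by stability, at least two noncontracted components are attached to the contracted subtree containing $p$, and each has degree at least $d$. In case of equality there are exactly two. If conjugation preserved each of them, then they would be real rational curves of degree $d$. So they are conjugate, and they are lines if the class is $2\ell$.
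\end{proof}

\begin{proposition}\label{rho}
If the universal cover of some component $L$ of $X(\R)$ is spin, then $X$ is a Fano manifold of Picard number one.
\end{proposition}

\begin{proof}
Fix $x\in L\cap X^\circ$. The maps of class $2\ell$ in Lemma~\ref{real} have free components and no automorphisms. They therefore form a closed manifold of dimension $2n-2$. The real circle cuts each domain into two halves, and the choice of a half defines a double cover of this manifold.

In this cover, the maps of type (b) form a copy of $\CK_x$: the chosen half is a constant disc with a line attached. This copy has real codimension two, and the smoothing parameter $q\in\C$ of the node in the chosen half is a normal coordinate. Let $M$ be the union of the components of the cover that meet $\CK_x$. Let $\CD\to M$ be the family of chosen halves. It is a compact manifold with boundary, of dimension $2n$, and it comes with a map
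\[
\ev\colon(\CD,\partial\CD)\to(X,L).
\]
The attached lines form a submanifold $U$ of codimension two in the interior of $\CD$.

\emph{Orientation.} A spin structure on $L$ orients the spaces of regular stable discs with boundary on $L$ \cite[\S8.1]{FOOO}. One trivializes $TL$ along the boundary and pinches off a sphere; the orientation is then the product of the orientation of $L$ and the complex orientation. Only the trivialization along the boundary is used. The boundary loops of our discs are null-homotopic and based at $x$, so a spin structure on the universal cover suffices. Thus $M$ and $\CD$ are oriented. By construction, near $\CK_x$ the orientation of $M$ is the complex one given by $\CK_x$ and $q$, up to a sign that is the same on all components of $\CK_x$. Let $W$ be the degree of $\ev$, so that $\ev_*[\CD]=W[X]$ in $H_{2n}(X,L)\cong\mathbb{Z}$.

\emph{A relation in $H^2(\CD,\partial\CD;\Q)$.} The square of the real line bundle $H|_L$ is canonically oriented. This gives a lift $b\in H^2(X,L;\Q)$ of $H$ that has degree $d$ on every half. Let $t$ be the class dual to the section of $\CD\to M$ obtained by pushing the marked point slightly into its disc. Let $v$ be the class dual to $U$, with the complex coorientation. Their degrees on the components of the fibers are:
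\[
\begin{array}{c|ccc}
&\text{disc of type (a)}&\text{constant disc}&\text{line}\\\hline
\ev^*b&d&0&d\\
t&1&1&0\\
v&0&1&-1
\end{array}
\]
Relative to its boundary, a fiber has no cohomology below degree two. By the Leray spectral sequence, a class in $H^2(\CD,\partial\CD;\Q)$ is determined by its restrictions to the fibers. Hence $\ev^*b=d(t-v)$.

Multiply this relation by $\ev^*\gamma$, where $\gamma\in H^{2n-2}(X,\Q)$, and integrate. The term with $t$ vanishes, because on that section $\ev$ is homotopic to the constant map $x$. With the effective divisor $D:=\ev_*U$ we obtain
\[
W\,(H\cdot\gamma)=\pm d\,(D\cdot\gamma),
\]
with a sign that does not depend on $\gamma$. As $D\neq0$, the class of $D$ is a positive multiple of $H$.

If a divisor $B$ has $B\cdot\ell=0$, then $\ev^*B\equiv0$ on $U$ by \eqref{pull}. So $B\cdot H^{n-1}=B^2\cdot H^{n-2}=0$, and $B\equiv0$ by the Hodge index theorem. Hence the Picard number is one, and $-K$ is ample since $-K\cdot\ell>0$.
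\end{proof}

By Lemma~\ref{break}b, a rational curve that meets $X^\circ$ now has $-K\cdot C\in\{n,n+1\}$ or $-K\cdot C\geq2n$. We exclude the value $n+1$ by means of Floer cohomology, taken with complex coefficients and with the quantum parameter set to $1$.

\begin{known}[{\cite[\S2]{She}, \cite{Aur}, \cite{BC1,BC2}}]\label{floer}
Let $L$ be a closed connected monotone spin Lagrangian in a Fano manifold $X$. There is a unital ring homomorphism $\phi\colon QH^*(X)\to HF^*(L,L)$, and $\phi(c_1(X))$ is the unit times the number of holomorphic discs of Maslov index $2$ through a general point of $L$. The pearl complex of $L$ computes $HF^*(L,L)$.
\end{known}

\begin{lemma}\label{nom}
If a component $L$ of $X(\R)$ is spin, then no covering family has $-K\cdot C=n+1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{rho}, $X$ is Fano and $H^2(X,\Q)=\Q c_1$. Choose a K\"ahler form in the class $c_1$ that changes sign under conjugation. Doubling a disc shows that $L$ is a monotone Lagrangian, and that the Maslov index of a disc is the anticanonical degree of its double.

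Fix $x\in L\cap X^\circ$. By Lemma~\ref{real}, no nonconstant stable disc of Maslov index less than $2n$ has $x$ on its boundary. By Gromov compactness, this remains true for nearby almost complex structures. In particular, $\phi(c_1)=0$.

Choose a Morse function on $L$ for which the unit of the pearl complex is represented by a single extremum at $x$. The unit can occur in a differential only through a trajectory of total Maslov index at most $n+1$ that contains a disc through $x$. As $n+1<2n$, the unit of $HF^*(L,L)$ is nonzero.

For dimension reasons, only curves with $-K\cdot C\leq n+1$ contribute to the quantum product of $c_1$ with the class of a point. None with $-K\cdot C<n$ passes through a general point. Therefore
\[
c_1\star[\mathrm{pt}]=\lambda c_1+(n+1)\nu\cdot1
\]
for some $\lambda\in\Q$, where $\nu$ is the Gromov--Witten number of rational curves with $-K\cdot C=n+1$ through two general points. Applying $\phi$ gives $\nu=0$.

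Two general points are not joined by a line. So the stable maps counted by $\nu$ are irreducible and, by generic smoothness, each counts once. Hence there are none. On the other hand, a covering family with $-K\cdot C=n+1$ has dimension $2n-2$ and joins two general points: otherwise its members would move with two points fixed, and would break as in Lemma~\ref{break}b into a cycle with $-K\cdot C\geq2n$.
\end{proof}

\section{Conics and a characterization of the sphere}\label{conics}

In this section we finish the proof of Theorem~\ref{main}. A \emph{conic} is a stable map of genus zero and class $2\ell$. The family of conics through two general points is also the main tool in \cite{Miy}. We compare it with the family of conics that have a given tangent direction.

\begin{proposition}\label{quad}
Suppose that $X$ has Picard number one and that no covering family has $-K\cdot C=n+1$. Then $\tau(\CK_x)$ is a smooth quadric for general $x$.
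\end{proposition}

\begin{proof}
Put $A:=-K/n$, so that $A\cdot\ell=1$. Let the components of $\tau(\CK_x)$ have degrees $a_i$, let $k_i$ be the degree of $\tau$ over the $i$-th one, and put $a:=\sum k_ia_i$. The divisor $D:=\ev_*U$ satisfies $A^{n-1}\cdot D=a$, and so $D\equiv(a/A^n)A$.

Let $w\in\P(T_xX)$ and $y\in X$ be general. Let $\mu$ be the number of irreducible two-pointed conics that have tangent direction $w$ at the first point, and send the two points to $x$ and $y$. We will show that
\begin{equation}\label{ineq}
a^2-\sum k_i^2a_i\;\leq\;\mu A^n\;\leq\;a^2/2 .
\end{equation}
By Lemma~\ref{cone} each $a_i\geq2$, so $\sum k_i^2a_i\leq a^2/2$, with equality only if there is one component and it has degree two. Thus \eqref{ineq} shows that $\tau(\CK_x)$ is an irreducible quadric. It is smooth, since it is not a cone.

\emph{Upper bound.} Let $M$ be the space of two-pointed conics through $x$ and $y$. A component through $x$ or $y$ has $A$-degree $0$, $1$ or $2$, and $y$ lies on no line through $x$. So each member is either irreducible, or a chain of a line through $x$ and a line through $y$. All components are free. By generic smoothness, $M$ is smooth of dimension $n-1$, and the chains form a reduced divisor $\Delta$. The nodes of the chains push $\Delta$ forward to the class $D^2$.

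Let $s_x,s_y$ be the marked sections of the universal curve $\pi$ over $M$. The class $A-s_x-s_y$ has degree zero on all components of fibers. Hence
\[
A\equiv s_x+s_y+\pi^*\psi,
\]
where, by restriction to the sections, $\psi$ is the cotangent class at either marked point. We have $\pi_*(A^2)\equiv2\psi$, so $\psi$ is nef. Computing $\pi_*(s_x-s_y)^2$ gives the usual relation $\Delta\equiv2\psi$. Along the nodes, $A$ restricts to $\psi$.

The tangent direction at $x$ is a rational map $M\dashrightarrow\P(T_xX)$ of degree $\mu$, defined by sections of $\psi$. Therefore
\[
\mu\leq\psi^{n-1}=\tfrac12\,\psi^{n-2}\cdot\Delta=\tfrac12\,A^{n-2}\cdot D^2=\frac{a^2}{2A^n}.
\]

\emph{Lower bound.} Let $M'$ be the normalized closure, in the stack of one-pointed conics, of the irreducible conics through $x$ with tangent direction $w$. It has dimension $n-1$, and its universal curve $\pi\colon U'\to M'$ maps to $X$ with degree $\mu$. The derivative at the marked point always lies on the line $w$. It thus defines a nonzero section $\theta$ of the cotangent class $\psi$.

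As $w\notin\tau(\CK_x)$, the marked point never lies on a line. So every reducible member consists of a contracted component with two lines $\ell_1,\ell_2$ through $x$ attached. Near such a member, the stack of all pointed conics through $x$ is smooth, and the smoothing parameters $q_1,q_2$ of the nodes are part of a coordinate system. The derivative at the marked point is
\begin{equation}\label{der}
q_1v_1+q_2v_2,
\end{equation}
where $v_i$ is holomorphic and specializes to a tangent vector of $\ell_i$. Indeed, take a coordinate $z$ on the contracted component with the marked point at $\infty$ and the nodes at $z_1,z_2$. In local coordinates at $x$, the map is the sum of its two principal parts, which are power series in $q_i/(z-z_i)$. The coefficient of $1/z$ is \eqref{der}.

Let $Z$ be a prime divisor of $M'$ that consists of reducible members. Both $q_1$ and $q_2$ vanish on $Z$. They have the same order $m_Z\geq1$, since otherwise \eqref{der} would give $w=\tau(\ell_1)$ or $w=\tau(\ell_2)$. By \eqref{der}, $\theta$ vanishes along $Z$ to order at least $m_Z$.

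Let $s'\subset U'$ be the marked section, and let $\Gamma$ be the boundary divisor in $U'$ swept out by the attached lines. As a cycle, $\Gamma=\sum_Z m_Z\,\pi^{-1}(Z)$ up to components that map to $x$. The class $A-2s'+\Gamma$ has degree zero on all components of fibers, so
\[
A\equiv2s'+2\pi^*\psi-\Gamma .
\]
Since $A$ is nef and vanishes on everything that maps to $x$, it follows that
\begin{equation}\label{low}
\mu A^n=A^{n-1}\cdot\bigl(2\pi^*\operatorname{div}\theta-\Gamma\bigr)\geq\sum_Z A^{n-1}\cdot\pi^{-1}(Z).
\end{equation}

Consider the pairs of pointed lines for which $\tau(\ell_1)\neq\tau(\ell_2)$ and these two points are collinear with $w$. They form a family of dimension $n-2$, and each lies in the image of $M'$. To see this, blow up $q_1=q_2=0$. By \eqref{der}, the tangent direction becomes a morphism near the pair. Its fiber over $w$ has dimension at least $n-1$, but meets the exceptional divisor in dimension $n-2$.

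A general $\ell_1$ over the $i$-th component has $a-k_i$ partners $\ell_2$. The lines over that component contribute $k_ia_i$ to $A^{n-1}\cdot D$. Hence the right side of \eqref{low} is at least $\sum k_ia_i(a-k_i)$, which proves \eqref{ineq}.
\end{proof}

The final step uses two known results on Fano manifolds.

\begin{known}\label{recog}
Let $X$ be a Fano manifold of Picard number one and dimension $n\geq3$.
\begin{cases*}
\item If the tangent directions at a general point of a covering family of minimal degree form a smooth quadric hypersurface, then $X$ is a quadric \cite{Mok}.
\item If $n=3$ and $X$ is neither $\P^3$ nor a quadric, then $X$ is covered by rational curves with $-K\cdot C=2$; see \cite[Chapters 3 and 4]{IP} and \cite{HM1}.
\end{cases*}
\end{known}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\dim F\geq3n-4$. Then \eqref{star} holds by Proposition~\ref{start}.

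In case (c), the universal cover of a component of $X(\R)$ is an orientable 3-manifold, and is therefore spin. By Proposition~\ref{rho}, $X$ is a Fano threefold of Picard number one. The least anticanonical degree of a covering family is $3$, so $X$ is a quadric over $\C$ by Theorem~\ref{recog}b.

In case (b), $X$ is a quadric over $\C$ by Proposition~\ref{rho}, Lemma~\ref{nom}, Proposition~\ref{quad} and Theorem~\ref{recog}a.

In both cases the ample generator of the Picard group is real, since $X$ has a real point. So $X$ is a real quadric with real points. It contains no real lines, as $\delta=2d$ and it is homogeneous, and thus $X\cong\S^n$.

In case (a) we may assume that $n\geq4$. The members of $F$ then have class $2\ell$, and $X\cong\S^n$ by Proposition~\ref{stereo}.

Finally, $H$ is a multiple of $\O(1)$ on $\S^n$, so the only minimal family consists of the circles.
\end{proof}

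\begin{proof}[Proof of Corollaries~\ref{num} and~\ref{three}]
By Lemma~\ref{break}a, a uniruled $X$ with a real point has a minimal family $F$, and $\dim F=-K\cdot C+n-3$. Corollary~\ref{num} now follows from Theorem~\ref{main}.

A covering family on a threefold has dimension at least $2$. By Theorem~\ref{main}c, a minimal one has dimension at most $4$ unless $X\cong\S^3$, where it has dimension $6$. The values $2$, $3$ and $4$ are attained by the lines in $\P^k\times Z$ for $k=1,2,3$, where $Z$ is a real abelian variety of dimension $3-k$.
\end{proof}

\end{document}
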